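\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bG}{\mathbf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Pro}{\mathbb P}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Homogeneous spaces and a short proof of Panin's theorem
on generically trivial principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panin proved that a generically trivial principal bundle under a reductive
group scheme over a semi-local ring of a smooth variety extends to a bundle
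on the affine line which is trivial away from the zeros of a monic
polynomial. This is the geometric step in the proof of the
Grothendieck--Serre conjecture for rings containing a field. We give a short
proof of the full statement, the same for all base fields. It needs no
Bertini theorem, no finite \'etale cover to equate group schemes, and no
counting of points over finite fields. The group scheme is pulled back from
a homogeneous space, and the affine line is mapped to a projective space by
an explicit formula.
\end{abstract}

\section{Main results}\label{sec:main}

A group scheme is \emph{reductive} if it is smooth and affine over its base
and has connected reductive geometric fibres. The conjecture of Grothendieck
and Serre says that a principal bundle under such a group scheme over a
regular local ring is trivial as soon as it is generically trivial. It was
proved by Fedorov and Panin \cite{FP} for rings containing an infinite field,
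by Panin for rings containing a finite field (in a series of papers which
includes \cite{Pa}), and recently by Liu \cite{Liu} for all unramified rings.
Our aim is a simple proof of the following step, which is
\cite[Theorem~1.1]{Pa}. No case of the conjecture will be used.

\begin{thm}[Panin]\label{thm:main}
Let $k$ be a field, $X$ a smooth irreducible affine $k$-variety, and $\cO$
the semi-local ring of $X$ at closed points $x_1,\dots,x_n$. Let $\bG$ be a
reductive group scheme over $U=\Spec\cO$, and $\cG$ a generically trivial
principal $\bG$-bundle over $U$. Then there are a principal $\bG$-bundle
$\cG_t$ over $\Aff^1_U$ and a monic polynomial $h\in\cO[t]$ such that
\begin{itemize}
\item[\rm(i)] $\cG_t$ is trivial over $(\Aff^1_U)_h=\{h\neq0\}$;
\item[\rm(ii)] the restriction of $\cG_t$ to $\{0\}\times U$ is $\cG$;
\item[\rm(iii)] $h(1)$ is a unit of $\cO$.
\end{itemize}
\end{thm}

An earlier version, over infinite fields, is \cite[Theorem~1.2]{PSV}.
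As in \cite{Pa}, the theorem follows by gluing from a statement in which the
bundle does not appear. We keep the notation $k,X,x_i,\cO,U$ throughout, and
write $\can\colon U\to X$ for the canonical morphism and
$i_0\colon U\to\Aff^1_U$ for the zero section.

\begin{thm}[Geometric]\label{thm:geom}
Let $\bG$ be a reductive group scheme over $X$, and let $f\in k[X]$ be a
non-zero function vanishing at $x_1,\dots,x_n$. There are a monic
$h\in\cO[t]$ with $h(1)\in\cO^\times$ and morphisms
\[
\Aff^1_U\xleftarrow{\ \tau\ }Y\xrightarrow{\ p_X\ }X,
\qquad \delta\colon U\to Y,
\]
such that, with $p_U\colon Y\to U$ the morphism induced by $\tau$,
\begin{itemize}
\item[\rm(i)] $\tau$ is \'etale, and is an isomorphism over $\{h=0\}$;
\item[\rm(ii)] $p_X^*(f)$ is invertible on $Y_h=\tau^{-1}((\Aff^1_U)_h)$;
\item[\rm(iii)] $\tau\circ\delta=i_0$ and $p_X\circ\delta=\can$;
\item[\rm(iv)] there is an isomorphism
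$\Phi\colon p_U^*(\bG|_U)\to p_X^*(\bG)$ of $Y$-group schemes with
$\delta^*(\Phi)=\id$.
\end{itemize}
\end{thm}

The earlier proofs known to us first construct a relative curve and then
correct it. The most economical form of this method that we know is due to
\v Cesnavi\v cius. It has four steps.
\begin{itemize}
\item[(1)] Fibre a neighbourhood of the $x_i$ into smooth curves so that
$\{f=0\}$ is finite over the base \cite[\S\S3--4]{C1}. This uses a
compactification of $X$ and Bertini theorems, which over a finite field are
those of Gabber or Poonen \cite{Ga,Po}.
\item[(2)] Equate two group schemes on the curve by a finite \'etale cover
to which a given section lifts; see \cite[Theorem~3.1]{Pa},
\cite[Chapter~6]{C2}, \cite[Lemma~4.3]{C3}.
\item[(3)] Take another cover, so that the finite subscheme does not have too
many points of any given degree \cite[Lemma~6.1]{C1}.
\item[(4)] Embed the finite subscheme into the affine line
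\cite[Lemma~6.3]{C1}.
\end{itemize}
Liu's argument starts from a family of bundles which is constructed in
\cite{CF} by a refinement of this method. The proof below keeps only a local
form of step (4). It does not use (1), (2) or (3), and it treats tori and
semi-simple groups together. Its inputs are Zariski's Main Theorem, the
description of the automorphisms of a split reductive group, the existence of
quotients of linear algebraic groups, and \'etale descent.

\medskip
\emph{Outline of the proof of Theorem \ref{thm:geom}.}
The group scheme $\bG$ is pulled back along an embedding $c$ of $X$ into a
homogeneous space $Q$ of $H=\GL_l\times\mathbb G_a^m$. So it is constant along
the fibres of the smooth morphism $H\times X\to Q$, $(g,x)\mapsto gc(x)$.
Local coordinates on these fibres identify an open part of $\{f=0\}$ with a
locally closed divisor in $Q\times\Aff^r$. We pull this divisor back to
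$H\times\Aff^r\times U$, which is open in some $\Pro^N_U$. It need not be
closed there, but by homogeneity its boundary has codimension at least two in
\emph{every} fibre over $U$. On an affine line which avoids the boundary the
divisor becomes closed, and this is the set $\{h=0\}$.

\medskip
Several of the ideas have a history. For \emph{constant} groups, passing to
an open subset of an affine or projective space is the method of
\cite{CTO,GL,PS}; subsets of fibrewise codimension two play the same role in
\cite{PS} as here. Lemma~\ref{lem:pres} is a relative form of the lemma of
Lindel and Ojanguren \cite{Lin,Oj}; compare \cite[\S4]{GL}, and \cite[\S2]{CF}
for this use of Zariski's Main Theorem. Over an infinite field, curves as in
Lemma~\ref{lem:curve} are found by general position; see for example
\cite[Lemma~3.1]{BR}. Our way around general position, which is to send all
bad parameters to a good section, has a close analogue in \cite[\S3]{Liu}.
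The versal bundle $\GL_l\to\GL_l/A$ is classical \cite[Part~I, \S5]{GMS}, and
Lemma~\ref{lem:boundary} may be compared with the compactification of the
scheme of isomorphisms in \cite[\S5]{PSV}. What we believe to be new is the
application of the presentation lemma over the base $Q$, where homogeneity
takes the place of finiteness, and the formula \eqref{eq:curve}, which works
over every field.

Sections \ref{sec:pres}, \ref{sec:curve} and \ref{sec:homog} are independent
of one another. They provide the local coordinates, the line and the
homogeneous space. Theorem~\ref{thm:geom} is proved in
Section~\ref{sec:geom}, and Theorem~\ref{thm:main} in
Section~\ref{sec:bundles}.

Products are taken over $k$ unless another base is shown. To \emph{shrink} a
scheme is to replace it by an affine open neighbourhood of its marked points,
and its subschemes by their traces.

\section{A local presentation lemma}\label{sec:pres}

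We use Zariski's Main Theorem in the following form
\cite[18.12.13]{EGA}: a scheme which is quasi-finite and separated over a
Noetherian scheme $S$ is open in a finite $S$-scheme.

\begin{lem}\label{lem:pres}
Let $\mu\colon M\to Q$ be a smooth morphism of relative dimension $r\geq1$
between quasi-projective $k$-schemes. Let $f$ be a function on $M$ which is a
non-zero-divisor on every fibre, and put $Z=\{f=0\}$. Let $y\subset Z$ be a
finite reduced closed subscheme which $\mu$ maps isomorphically onto a
subscheme $q\subset Q$. After shrinking $M$ around $y$, there is an \'etale
$Q$-morphism $\pi\colon M\to Q\times\Aff^r$ such that
\begin{itemize}
\item[\rm(a)] $\pi$ maps $Z$ isomorphically onto a locally closed subscheme
$D$, and $\pi^{-1}(D)=Z$;
\item[\rm(b)] the closure of $D$ misses $q\times\{e\}$, where
$e=(0,\dots,0,1)$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $Q$ and $M$ are affine. Let $(R,\mathfrak m)$ be the local
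ring of $\mu^{-1}(q)$ at a point of $y$. It is regular of dimension $r$. For
$j=1,\dots,r-1$, use prime avoidance to choose $z_j\in\mathfrak m$ outside
$\mathfrak m^2+(z_1,\dots,z_{j-1})$ and outside the minimal primes of
$(f,z_1,\dots,z_{j-1})$. Then $R/(f,z_1,\dots,z_{r-1})$ is Artinian, and we
can add $z_r$ to obtain a regular system of parameters. The points of $y$ lie
in distinct closed fibres. So, after clearing denominators, the systems chosen
at all these points are induced by functions $z_1,\dots,z_r$ on $M$. Put
\[
S=Q\times\Aff^{r-1},\quad \sigma=(\mu,z_1,\dots,z_{r-1})\colon M\to S,\quad
s=q\times\{0\},\quad C=\sigma^{-1}(s).
\]
The points of $y$ are isolated in $Z\cap C$. Shrink $M$ so that $Z\cap C$ is
supported on $y$ and $Z$ is quasi-finite over $S$.

Embed $Z$ as an open subscheme in a finite $S$-scheme $\bar Z$. The fibre of
$\bar Z$ over $s$ is Artinian, so it has the form $(Z\cap C)\sqcup T$. Choose
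a function $\bar z$ on $\bar Z$ equal to $z_r$ on $Z\cap C$ and to $1$ on $T$.
Since $\bar z|_Z$ and $z_r|_C$ agree on the scheme $Z\cap C$, they are
restrictions of one function on $M$. Take this function as the new $z_r$. As
$z_r|_C$ is unchanged, $z_1,\dots,z_r$ is still a regular system of parameters
in each $R$. The points of $y$ are rational in their fibres, so
$\pi=(\sigma,z_r)\colon M\to S\times\Aff^1$ is \'etale at $y$.

The function $\bar z$ defines a finite $S$-morphism
$\bar\pi\colon\bar Z\to S\times\Aff^1$ extending $\pi|_Z$. Its
scheme-theoretic fibre over $s\times\{0\}$ is $y$, which maps isomorphically
onto $s\times\{0\}$. By Nakayama's lemma, $\bar\pi$ is a closed embedding over
a neighbourhood of $s\times\{0\}$. Shrink $M$ so that $\pi$ is \'etale,
$\pi|_Z$ is an isomorphism onto a locally closed subscheme $D$, and $z_r-1$ is
invertible. Then $Z$ is a section of the \'etale morphism $\pi^{-1}(D)\to D$,
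hence is open in $\pi^{-1}(D)$. Shrinking $M$ once more, and $D$ with it,
gives (a).

Finally, $\bar\pi(\bar Z)$ is closed in $S\times\Pro^1$ because $\bar Z$ is
finite over $S$. Hence the closure of $D$ in $S\times\Pro^1$ misses
$S\times\{\infty\}$. Replace $z_r$ by $z_r/(z_r-1)$. This composes $\pi$ with
an automorphism of $S\times\Pro^1$ which exchanges $1$ and $\infty$, so it
preserves (a) and gives (b).
\end{proof}

\section{Curves avoiding a subset of codimension two}\label{sec:curve}

\begin{lem}\label{lem:curve}
Let $N\geq1$, and let $B\subset\Pro^N_U$ be a closed subset whose closed
fibres over $U$ have dimension at most $N-2$. Let $a,b\in\cO^{N+1}$ be
unimodular vectors which define sections of $\Pro^N_U\setminus B$. Then there
is a vector polynomial $w\in\cO^{N+1}[t]$ with leading coefficient $b$, with
$w(0)=a$ and $w(1)\in k^\times b$, which defines a $U$-morphism
$\gamma\colon\Aff^1_U\to\Pro^N_U\setminus B$.
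\end{lem}

\begin{proof}
Let $\hat B\subset\Aff^{N+1}_U$ be the cone over $B$, including the zero
section. For a closed point $u\in U$, the fibre $\hat B_u$ is of finite type
over $k$ and has dimension at most $N-1$. Therefore the morphism
\[
\mathbb G_m\times\hat B_u\to\Aff^{N+1}_k,\qquad
(\nu,z)\mapsto z-\nu^{-1}a(u)-\nu\, b(u)
\]
is not dominant. Choose a non-zero $\Theta\in k[T_0,\dots,T_N]$ vanishing on
the images of these finitely many morphisms. Take $d>\deg\Theta$ and put
$v(t)=(t,t^d,\dots,t^{d^N})$. This is Kronecker's substitution: it turns
distinct monomials of $\Theta$ into distinct powers of $t$, so
$\Theta(v(t))\neq0$.

Remove all factors $t-1$ from $\Theta(v(t))$, multiply by a large power of
$t$, and rescale. We get a monic $\varphi\in k[t]$ with
$\deg\varphi>\deg v+1$ and $\varphi(1)\neq0$, which vanishes at $0$ and at all
roots of $\Theta(v(t))$ other than $1$. Set
\begin{equation}\label{eq:curve}
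w(t)=(1-t)^2\,a+(1-t)\varphi(t)\,v(t)+\varphi(t)^2\,b .
\end{equation}
Its leading coefficient is $b$, and $w(0)=a$, $w(1)=\varphi(1)^2b$.

Consider a $\bar k$-point $\lambda$ of the affine line over a closed point
$u$. We claim that $w(\lambda)\notin\hat B_u$. If one of $1-\lambda$ and
$\varphi(\lambda)$ is zero, then the other is not, and $w(\lambda)$ is a
non-zero multiple of $a(u)$ or $b(u)$. Otherwise put
$\nu=\varphi(\lambda)/(1-\lambda)$. Then $w(\lambda)$ is a non-zero multiple
of $\nu^{-1}a(u)+v(\lambda)+\nu\,b(u)$. If this vector lay in $\hat B_u$, we
would have $\Theta(v(\lambda))=0$, and so $\varphi(\lambda)=0$. This proves
the claim.

The locus in $\Pro^1_U$ where the homogenization of $w$ takes values in
$\hat B$ is closed. It misses the closed fibres, by the claim and because the
value at infinity is $b$. Since $\Pro^1_U$ is proper over $U$, this locus is
empty.
\end{proof}

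\section{Group schemes and homogeneous spaces}\label{sec:homog}

In this section $\bG$ is a reductive group scheme over $X$. We need two
standard facts \cite[Exp.~XXII, \S2; Exp.~XXIV, \S1; Exp.~XXV, \S1]{SGA3}.
First, as $X$ is connected, $\bG$ is \'etale locally isomorphic to
$G_0\times X$ for a split reductive $k$-group $G_0$. Second,
$\mathrm{Aut}(G_0)=G_0^{\rm ad}\rtimes\Lambda$ for a constant, possibly
infinite, group $\Lambda$; the principal $\mathrm{Aut}(G_0)$-bundle
$I=\mathrm{Isom}(G_0\times X,\bG)$ and the principal $\Lambda$-bundle
$I/G_0^{\rm ad}$ are schemes.

\begin{lem}\label{lem:form}
There are a smooth affine $k$-group $A$ acting on $G_0$ and a principal
$A$-bundle $P\to X$ such that $\bG\cong P\times^AG_0$.
\end{lem}

\begin{proof}
Let $J$ be a connected component of $I/G_0^{\rm ad}$. It is \'etale over $X$,
hence regular and irreducible, so its generic fibre is the spectrum of a
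finite extension of $k(X)$. \'Etale locally on $X$ it is a disjoint union of
copies of the base, and their number must be the degree of that extension.
Thus $J\to X$ is finite and surjective. It is a principal bundle under its
stabilizer $\Lambda_0\subset\Lambda$, which is therefore finite. Take
$A=G_0^{\rm ad}\rtimes\Lambda_0$, and let $P$ be the preimage of $J$ in $I$.
\end{proof}

\begin{constr}\label{constr}
Choose a closed embedding of groups $A\subset\GL_l$. Vector bundles of
constant rank over $U$ are free, so after shrinking $X$ the $\GL_l$-bundle
induced by $P$ is trivial. This gives an $A$-equivariant morphism
$P\to\GL_l$. Choose also a closed embedding $X\subset\Aff^m$, and put
\[
H=\GL_l\times\mathbb G_a^m,\qquad Q=H/A=(\GL_l/A)\times\Aff^m .
\]
The quotient $Q$ is a smooth quasi-projective variety, and $H\to Q$ is a
principal $A$-bundle \cite[\S6]{Bo}. Our two choices define an $A$-equivariant
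morphism $\tilde c\colon P\to H$. The induced morphism $c\colon X\to Q$ is a
closed embedding, because its second component is. Define
\[
\mu\colon H\times X\to Q,\qquad \mu(g,x)=g\,c(x).
\]
\end{constr}

\begin{lem}\label{lem:mu}
The morphism $\mu$ is smooth of relative dimension $r=\dim A+\dim X$, and its
fibres are flat over $X$. There are a $Q$-group scheme $\bG_Q$ and an
isomorphism $\theta\colon\pr_X^*(\bG)\to\mu^*(\bG_Q)$ over $H\times X$.
\end{lem}

\begin{proof}
After the base change $P\to X$, the morphism
$(\mu,\pr_X)\colon H\times X\to Q\times X$ becomes the automorphism
$(g,p)\mapsto(g\tilde c(p),p)$ of $H\times P$ followed by the quotient map to
$Q\times P$. So $(\mu,\pr_X)$ is smooth of relative dimension $\dim A$, which
gives the first assertion. The morphism $H\times P\to H$,
$(g,p)\mapsto g\tilde c(p)$, is $A$-equivariant and covers $\mu$. It
identifies $\pr_X^*(P)$ with the pull-back of the bundle $H\to Q$ along $\mu$.
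So we can take $\bG_Q=H\times^AG_0$.
\end{proof}

Matrix entries and coordinates make $H\times\Aff^r$ an open subscheme of
$\Aff^N\subset\Pro^N$, where $N=l^2+m+r$. Thus
$\Omega=H\times\Aff^r\times U$ is open in $\Pro^N_U$. By Lemma~\ref{lem:mu}
the following morphism is flat:
\[
\rho\colon\Omega\to Q\times\Aff^r,\qquad \rho(g,z,u)=(g\,c(u),z).
\]

\begin{lem}\label{lem:boundary}
Let $D\subset Q\times\Aff^r$ be locally closed of pure codimension one. Put
$E=\rho^{-1}(D)$, and let $\bar E$ be its closure in $\Pro^N_U$. Then $\bar E$
is the zero set of a homogeneous polynomial $F\in\cO[T_0,\dots,T_N]$, and all
fibres over $U$ of the closed set $B=\bar E\setminus E$ have dimension at most
$N-2$.
\end{lem}

\begin{proof}
Since $\rho$ is flat, $\bar E$ has pure codimension one. The scheme $\Pro^N_U$
is regular and its Picard group is generated by the hyperplane class, so $F$
exists.

The base change $P_U=P\times_XU\to U$ is smooth and surjective, so it commutes
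with closures and preserves the dimensions of fibres. The automorphism
$(g,z,p)\mapsto(g\tilde c(p),z,p)$ of $H\times\Aff^r\times P_U$ is
affine-linear in $(g,z)$. It therefore extends to an automorphism of
$\Pro^N\times P_U$ over $P_U$. It carries the preimage of $E$ to
$L\times P_U$, where $L$ is the preimage of $D$ under the quotient map
$H\times\Aff^r\to Q\times\Aff^r$. Hence it carries the preimage of $B$ to
$(\bar L\setminus L)\times P_U$, where $\bar L$ is the closure of $L$ in
$\Pro^N$. Finally, $\dim(\bar L\setminus L)<\dim L=N-1$.
\end{proof}

\section{Proof of the geometric theorem}\label{sec:geom}

\begin{proof}[Proof of Theorem \ref{thm:geom}]
We are free to shrink $X$, and we use the notation of
Section~\ref{sec:homog}. The hypothesis on $f$ forces $\dim X\geq1$, so
$r\geq1$. By Lemma~\ref{lem:mu}, $\pr_X^*(f)$ is a non-zero-divisor on the
fibres of $\mu$. Since $c$ is a closed embedding, $\mu$ embeds
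$y=\{1\}\times\{x_1,\dots,x_n\}$ into $Q$. So Lemma~\ref{lem:pres} gives an
open neighbourhood $M\subset H\times X$ of $y$, an \'etale $Q$-morphism
$\pi\colon M\to Q\times\Aff^r$, and a subscheme $D$, which has pure
codimension one. Let $E$, $F$ and $B$ be as in Lemma~\ref{lem:boundary}.

\emph{The line.}
The morphism $\iota=(1,\can)\colon U\to H\times X$ lands in $M$, since the
closed points do. Write $\pi\circ\iota=(c\circ\can,\zeta)$ with
$\zeta\in\Aff^r(U)$, and consider the sections
\[
a=(1,\zeta),\qquad b=(1,e)
\]
of $\Omega\to U$. Then $\rho\circ a=\pi\circ\iota$. Let $u\in U$ be a closed
point. We have $a(u)\in E$ because $f(u)=0$, and $b(u)\notin\bar E$ because
$\rho(b(u))$ lies outside the closure of $D$, by Lemma~\ref{lem:pres}(b).
Hence $a$ misses the closed set $B$, and $b$ misses $\bar E$. Represent $a$
and $b$ by unimodular vectors. Then $F(b)$ is a unit, and we rescale $F$ so
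that $F(b)=1$. Take $w$ and $\gamma$ from Lemma~\ref{lem:curve} and put
\[
h(t)=F(w(t)).
\]
This polynomial is monic, since $w$ has leading coefficient $b$, and $h(1)$ is
a unit, since $w(1)\in k^\times b$. As $\gamma$ avoids $B$, we have equalities
of sets
\begin{equation}\label{eq:zeros}
\{h=0\}=\gamma^{-1}(\bar E)=\gamma^{-1}(E).
\end{equation}

\emph{The scheme $Y$.}
Let $W=\gamma^{-1}(\Omega)$, an open subscheme of $\Aff^1_U$, and form the
cartesian square
\[
\xymatrix{
Y\ar[rr]^{\beta}\ar[d]_{\tau}&&M\ar[d]^{\pi}\\
W\ar[rr]^-{\rho\circ\gamma}&&Q\times\Aff^r .
}
\]
Regard $\tau$ as an \'etale morphism to $\Aff^1_U$, and put
$p_X=\pr_X\circ\beta$. By Lemma~\ref{lem:pres}(a), $\tau$ is an isomorphism
over $\gamma^{-1}(E)$, and the preimage of this subscheme is
$\{p_X^*(f)=0\}$. Whether an \'etale morphism is an isomorphism over a
subscheme depends only on the underlying set of that subscheme. So
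\eqref{eq:zeros} gives (i) and (ii). Since $\gamma\circ i_0=a$ and
$\rho\circ a=\pi\circ\iota$, the pair $(i_0,\iota)$ defines a morphism
$\delta\colon U\to Y$, and (iii) holds.

\emph{The group schemes.}
Let $\alpha\colon Y\to H\times X$ be $\gamma\circ\tau$ followed by
$(g,z,u)\mapsto(g,\can(u))$. Then $\pr_X\circ\alpha=\can\circ p_U$, and the
square shows that $\mu\circ\alpha=\mu\circ\beta$. Thus Lemma~\ref{lem:mu}
gives an isomorphism
\[
\Phi=\beta^*(\theta)^{-1}\circ\alpha^*(\theta)\colon\
p_U^*(\bG|_U)\to p_X^*(\bG).
\]
Since $\alpha\circ\delta=\iota=\beta\circ\delta$, we have
$\delta^*(\Phi)=\id$. This is (iv).
\end{proof}

\begin{rem}
In \cite[Theorem~1.2]{Pa} the scheme $Y$ is also affine and irreducible. We do
not need this, but it is easily arranged. Our $Y$ is regular and quasi-affine.
Replace it by the connected component containing $\delta(U)$, and replace $h$
by the monic factor which defines the corresponding open and closed part of
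$\{h=0\}$. Then shrink $Y$ around the finitely many closed points of
$\delta(U)$ and of $\tau^{-1}(\{h=0\})$.
\end{rem}

\section{Application to principal bundles}\label{sec:bundles}

What remains is the usual gluing argument, as in \cite{CTO} and
\cite[\S6]{Pa}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\dim X=0$, then $\cG$ is trivial; take $\cG_t$ trivial and $h=1$.
Otherwise shrink $X$ so that $\bG$ and $\cG$ extend to a reductive group
scheme and a principal bundle $\cG_X$ over $X$. The bundle $\cG_X$ is trivial
over $X_f$ for some non-zero $f\in k[X]$. Multiplying $f$ by a non-zero
function, we may assume that it vanishes at all the $x_i$. Apply
Theorem~\ref{thm:geom}, and use $\Phi$ to regard $\mathcal E=p_X^*(\cG_X)$ as
a principal $p_U^*(\bG)$-bundle. By (ii)--(iv) of that theorem, $\mathcal E$
is trivial over $Y_h$, and $\delta^*(\mathcal E)=\cG$ as $\bG$-bundles.

By Theorem~\ref{thm:geom}(i), $Y'=Y\sqcup(\Aff^1_U)_h$ is an \'etale cover of
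$\Aff^1_U$ which is an isomorphism over $\{h=0\}$. Hence every fibre power of
$Y'$ over $\Aff^1_U$ is the union of two open subschemes: the diagonal and the
locus $h\neq0$. Extend $\mathcal E$ to $Y'$ by the trivial bundle, and fix a
trivialization over $Y'_h$. On $Y'\times_{\Aff^1_U}Y'$, identify the two
pull-backs of $\mathcal E$ by the identity on the diagonal and by the
trivialization where $h\neq0$. The two rules agree on the overlap, and the
cocycle condition holds on both open parts of the triple product. Principal
$\bG$-bundles are affine over their base, so this descent datum is effective.

We obtain a principal $\bG$-bundle $\cG_t$ over $\Aff^1_U$ which is trivial
over $(\Aff^1_U)_h$ and satisfies $\tau^*(\cG_t)\cong\mathcal E$ over $Y$.
Then
\[
i_0^*(\cG_t)=\delta^*\tau^*(\cG_t)\cong\delta^*(\mathcal E)=\cG .
\]
The polynomial $h$ is monic and $h(1)$ is a unit by Theorem~\ref{thm:geom}.
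\end{proof}

\begin{rem}
The same proof gives the version with coefficients, which is stated for simple
simply connected groups in \cite[Theorem~7.2]{Pa}. Let $R$ be any $k$-algebra,
and let $\cG$ be a principal $\bG$-bundle over $\cO\otimes_kR$ which is
trivial over $k(X)\otimes_kR$. After shrinking $X$, it extends to a bundle
over $X\times\Spec R$ which is trivial over some $X_f\times\Spec R$. Take the
product of the data of Theorem~\ref{thm:geom} with $\Spec R$ and glue as
above. The result is a bundle over $\cO[t]\otimes_kR$ which is trivial over
$\cO[t]_h\otimes_kR$ and restricts to $\cG$ at $t=0$.
\end{rem}

\end{document}
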